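\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{latexsym,amssymb,amsmath,amsfonts}
\newcommand{\eproof}{\rule{0.2cm}{0.2cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Uniqueness and non-uniqueness for Fokker-Planck-Kolmogorov
equations associated with time-changed fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
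The Fokker-Planck-Kolmogorov equation that Hahn, Kobayashi and Umarov
associated with a time-changed fractional Brownian motion is extended
to the inverse of any strictly increasing subordinator, and its Cauchy
problem is shown to have exactly one solution. This holds for every
Hurst parameter $H\in(0,1)$, with bounded Lipschitz coefficients and
uniformly elliptic diffusion, among solutions that are not assumed to
be subordinated. Ellipticity cannot be omitted. For every $H\ne1/2$
and every stable time-change there are smooth bounded coefficients for
which one initial distribution gives rise to infinitely many
probability solutions.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem for the
Fokker-Planck-Kolmogorov (FPK) equation associated with a time-changed
fractional Brownian motion (fBM). A fBM $B^H$ with Hurst parameter
$H\in(0,1)$ is a centered Gaussian process with stationary increments
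and variance $\tau^{2H}$ at time $\tau$. Its density satisfies a heat
equation with coefficient $H\tau^{\gamma}$, where $\gamma=2H-1$.
Allowing for a drift and for variable coefficients leads to the problem
\begin{equation}\label{parent}
\partial_\tau u=Bu+H\tau^{\gamma}Au,\qquad u(0)=\varphi,
\end{equation}
where
\[
B=\sum_{j=1}^n b_j(x)\partial_j,\qquad
A=\sum_{j,k=1}^n a_{jk}(x)\partial_j\partial_k,\qquad a=\sigma\sigma^T .
\]
Throughout, the vector $b$ and the matrix $\sigma$ are real, bounded
and Lipschitz on $\R^n$. The operator $A$ is \textit{uniformly
elliptic} if, for some $c>0$,
\begin{equation}\label{ell}
a(x)\xi\cdot\xi\ge c|\xi|^2,\qquad x,\xi\in\R^n .
\end{equation}
For constant coefficients, \eqref{parent} with $A,B$ replaced by their
adjoints governs the law of $X_0+b\tau+\sigma B^H_\tau$. Equations of
this type also arise from SDEs driven by fBM whose vector fields
commute, though not from general ones \cite{BC}. We take
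\eqref{parent} as given. Its adjoint form always governs the law of
the It\^o diffusion
\begin{equation}\label{ito}
dY_\tau=b(Y_\tau)\,d\tau+\sqrt{2H}\,\tau^{\gamma/2}\sigma(Y_\tau)\,dB^{1/2}_\tau .
\end{equation}

Let $E_t=\inf\{\tau:S_\tau>t\}$ be the inverse of a subordinator $S$,
independent of the driving noise. Hahn, Kobayashi and Umarov
\cite[Theorem 3.1]{HKU} proved, under the standing assumption
\eqref{ell}, that if $S$ is $\beta$-stable and $u$ solves
\eqref{parent}, then the \textit{subordinated} function
$v(t)=\E\,u(E_t)$ solves
\begin{equation}\label{hku}
D_*^{\beta}v=Bv+H\,G_\gamma Av,\qquad v(0)=\varphi .
\end{equation}
Here $D_*^\beta$ is the Caputo derivative. The operator $G_\gamma$
acts in $t$ and, with a tilde denoting the Laplace transform, is given
by
\begin{equation}\label{hkuG}
\widetilde{G_\gamma v}(s)=s^{\beta-1}\frac{\beta\,\Gamma(\gamma+1)}{2\pi i}
\int_{C-i\infty}^{C+i\infty}\frac{\tilde v(z)\,dz}{(s^\beta-z^\beta)^{\gamma+1}},
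\qquad 0<C<s.
\end{equation}
Their Theorem 3.2 treats mixtures of stable subordinators. These
theorems produce a solution, but do not say whether the equation
determines it.

Hahn, Kobayashi, Ryvkina and Umarov \cite{HKRU} derived analogous
equations for other Gaussian processes. Ascione, Mishura and Pirozzi
\cite{AMP1} did so for the one-dimensional fractional
Ornstein-Uhlenbeck process with $H>1/2$, allowing general driftless
subordinators with infinite L\'evy measure. The closest work on
uniqueness is their paper \cite{AMP2}, which concerns the same
process. It proves uniqueness of strong solutions of initial-boundary
value problems among functions assumed from the outset to be
subordinated, and leaves open the uniqueness of mild solutions, that
is, solutions of the Laplace transformed equation. For autonomous
equations, which correspond to $H=1/2$, well-posedness with a general
subordinator is known \cite{Chen,Kochubei,Toaldo}. We know of no
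uniqueness theorem for \eqref{hku} with $H\ne1/2$.

The difficulty is that an arbitrary solution of \eqref{hku} cannot be
converted back into a solution of \eqref{parent}. For a subordinated
function, $\tilde v(s)=s^{\beta-1}\tilde u(s^\beta)$. In general this
formula defines $\tilde u$ only in a sector of opening $\beta\pi$,
which is not enough to recover $u$. We prove the following.
\begin{enumerate}
\item[(i)] The theorems of \cite{HKU} hold for every strictly
increasing subordinator (Theorem \ref{thexist}).
\item[(ii)] Under \eqref{ell}, their converse holds as well. For every
$H\in(0,1)$ and every such subordinator, the subordinated solution is
the only mild solution (Theorem \ref{thmain}). This is proved both for
Lipschitz solutions of the equation as written and for signed measure
solutions of its adjoint form.
\item[(iii)] Without \eqref{ell}, measure solutions of equations with
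smooth coefficients are still unique if $b=0$ or $H=1/2$ (Theorem
\ref{thnodrift}). But for every $H\neq1/2$ and every $\beta\in(0,1)$
uniqueness can fail, even among probability solutions (Theorem
\ref{thcounter}).
\end{enumerate}
Statement (i) is simple once $G_\gamma$ is written in real form. The
main results are (ii) and (iii).

Section \ref{Sec2} gives this real form and proves (i). Section
\ref{Sec3} introduces the method, which is duality with test functions
holomorphic in $\tau$, in the simpler case of zero drift. Section
\ref{Sec4} proves (ii), and Section \ref{Sec5} constructs the
additional solutions in the degenerate case. The letters $c,C$ denote
positive constants that may change from line to line.

\section{FPK equations associated with a general time-change}\label{Sec2}

Let $S$ be a strictly increasing subordinator, with
\[
\E e^{-sS_\tau}=e^{-\tau\Phi(s)},\qquad
\Phi(s)=\mathsf d s+\int_0^\infty(1-e^{-sy})\,\nu(dy).
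\]
Then $\mathsf d>0$ or $\nu(0,\infty)=\infty$, and $\Phi$ is an
increasing diffeomorphism of $(0,\infty)$. Since
$\int_0^\infty e^{-st}P(E_t>\tau)\,dt=s^{-1}e^{-\tau\Phi(s)}$, we have
the well-known identity (cf.\ \cite{MS})
\begin{equation}\label{lapE}
\int_0^\infty e^{-st}P(E_t\in d\tau)\,dt=\frac{\Phi(s)}{s}e^{-\tau\Phi(s)}\,d\tau .
\end{equation}

We treat two settings simultaneously.
\begin{enumerate}
\item[(F)] $X=W^{1,\infty}(\R^n)$, $\sB=B$ and $\sA=A$, where
$Az=\sum_{j,k}[\partial_j(a_{jk}\partial_kz)-(\partial_ja_{jk})\partial_kz]$.
\item[(M)] $X$ is the space of finite complex Borel measures on $\R^n$
with the total variation norm, $\sB=B^*$ and $\sA=A^*$.
\end{enumerate}
In both, $\sA$ and $\sB$ map $X$ continuously into the distributions.
Equations, measurability and integrals of $X$-valued functions are
understood after testing with $C_c^\infty(\R^n)$. Problem
\eqref{parent} is read with $\sA,\sB$ in place of $A,B$, and in
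integrated form.

Let $\cV$ be the class of measurable $v:(0,\infty)\to X$, identified
when equal almost everywhere, such that
\[
\int_0^\infty e^{-st}\|v(t)\|\,dt=O(1/s),\qquad s\to\infty .
\]
It contains every measurable $v$ with $\|v(t)\|\le Ce^{Ct}$. For
Laplace transformable $v$ and large $\lambda$, put
\[
\cT v(\lambda)=\frac{s\,\tilde v(s)}{\lambda},\qquad\text{where }\lambda=\Phi(s).
\]
The map $\cT$ is one-to-one. If $v\in\cV$, then $w=\cT v$ is smooth in
norm and $\|w(\lambda)\|\le C/\lambda$. For such $w$ the Weyl
fractional integrals and derivatives
\[
I^\kappa w(\lambda)=\frac1{\Gamma(\kappa)}\int_0^\infty p^{\kappa-1}w(\lambda+p)\,dp
\quad(0<\kappa<1),\qquad
D^\gamma w=\begin{cases}I^{-\gamma}w,&\gamma<0,\\ w,&\gamma=0,\\
-(I^{1-\gamma}w)',&\gamma>0,\end{cases}
\]
are well defined. Acting in $\lambda$, they satisfy
\begin{equation}\label{eigen}
D^\gamma e^{-\lambda\tau}=\tau^\gamma e^{-\lambda\tau},\qquad \Re\tau>0 .
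\end{equation}
We say that $v\in\cV$ is in the domain of $G_\gamma$, with
$G_\gamma v=g$, if $g$ is Laplace transformable and
$\cT g=D^\gamma\cT v$ for large $\lambda$. Lemma \ref{lemcontour}
below shows that this agrees with the definition in \cite{HKU}.

The Caputo derivative associated with $\Phi$ is
\cite{Chen,Kochubei,Toaldo}
\[
D_\Phi v(t)=\frac{d}{dt}\Big[\mathsf d\,(v(t)-\varphi)
+\int_0^t\nu(t-t',\infty)\,(v(t')-\varphi)\,dt'\Big].
\]
The Cauchy problem for the FPK equation is
\begin{equation}\label{fpk}
D_\Phi v=\sB v+H\sA G_\gamma v,\qquad v(0)=\varphi\in X .
\end{equation}
A \textit{solution} is a function $v\in\cV$ in the domain of
$G_\gamma$ for which the above bracket equals
$\int_0^t(\sB v+H\sA G_\gamma v)\,dt'$ for almost every $t$. Taking
Laplace transforms shows that $w=\cT v$ then satisfies
\begin{equation}\label{mild}
\lambda w(\lambda)-\varphi=\sB w(\lambda)+H\sA D^\gamma w(\lambda)
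\qquad\text{for all large }\lambda .
\end{equation}
Following the terminology of \cite{AMP1,AMP2}, we call any $v\in\cV$
satisfying \eqref{mild} a \textit{mild solution}. By the uniqueness
theorem for Laplace transforms, a mild solution in the domain of
$G_\gamma$ is a solution.

\begin{theorem}\label{thexist}
Let $u$ solve \eqref{parent}, with $\|u(\tau)\|\le Ce^{C\tau}$. Then
$v(t)=\E\,u(E_t)$ is a solution of \eqref{fpk}, and
$G_\gamma v(t)=\E[E_t^\gamma u(E_t)]$.
\end{theorem}

\textit{Proof.} By \eqref{lapE},
\[
\int_0^\infty e^{-st}\|v(t)\|\,dt\le
\frac{C\Phi(s)}{s(\Phi(s)-C)}=O(1/s),
\]
so $v\in\cV$. The same identity gives $\cT v=\tilde u$ and
$\cT g=\widetilde{\tau^\gamma u}$, where $g(t)=\E[E_t^\gamma u(E_t)]$.
By \eqref{eigen} and Fubini's theorem,
$\widetilde{\tau^\gamma u}=D^\gamma\tilde u$. Hence $g=G_\gamma v$,
and \eqref{mild} is the Laplace transform of \eqref{parent}. \eproof

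\begin{remark}\label{remu}
\begin{em}
Such a function $u$ exists for every $\varphi\in X$ in setting (M),
and under \eqref{ell} also in setting (F). In (M), integrate against
$\varphi(dx)$ the law of the diffusion \eqref{ito} started at $x$. In
(F) with smooth data, $u(\tau,x)=\E\varphi(Y_\tau)$, where $Y_0=x$ and
$Y$ solves \eqref{ito} on $[0,\tau]$ with the time dependent factor
reversed. Thus $\|u(\tau)\|_\infty\le\|\varphi\|_\infty$, and
Gronwall's inequality gives
$\|\nabla u(\tau)\|_\infty\le\|\nabla\varphi\|_\infty e^{C(\tau+\tau^{2H})}$.
If $H>1/2$ and $\tau\ge1$, the interior gradient estimate for
uniformly parabolic equations, applied in the time variable
$\tau^{2H}$, gives $\|\nabla u(\tau)\|_\infty\le C\|\varphi\|_\infty$.
These bounds are uniform under mollification of $b,\sigma,\varphi$,
and a weak-$*$ limit gives $u$ for Lipschitz data.
\end{em}
\end{remark}

\begin{lemma}\label{lemcontour}
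Let $\Phi(s)=\int s^\beta\,d\mu(\beta)$, where $\mu$ is a non-zero
finite measure on $(0,1]$. Let $v\in\cV$, and let $C_0<s$ be large.
Then
\[
(D^\gamma\cT v)(\Phi(s))=\frac{\Gamma(\gamma+1)}{2\pi i}\lim_{R\to\infty}
\int_{C_0-iR}^{C_0+iR}\frac{z\Phi'(z)}{\Phi(z)}\,
\frac{\tilde v(z)\,dz}{(\Phi(s)-\Phi(z))^{\gamma+1}} .
\]
Multiplied by $\Phi(s)/s$, the right side is \eqref{hkuG} in the
stable case, and is the transform of the operator of
\cite[Theorem 3.2]{HKU} in general.
\end{lemma}

\textit{Proof.} For $\Re z>0$, the numbers $z^\beta$ lie in one closed
quadrant. Hence $|\Phi(z)|\ge\Phi(|z|)/\sqrt2$, while
$|z\Phi'(z)|\le\Phi(|z|)$. Also $\Im\Phi(z)$ has the sign of $\Im z$.
So the integrand is holomorphic off $[s,\infty)$ and is
$O(|z|^{-c}/\Re z)$ at infinity. We may therefore replace the vertical
line by the boundary of the half-strip
$\{\Re z>C_0,\ |\Im z|<1\}$, on which the integral converges
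absolutely.

For $\gamma=0$ the claim is now Cauchy's formula. For $\gamma<0$,
collapse the contour onto $[s,\infty)$. Using
$\Gamma(\gamma+1)\sin(\pi(\gamma+1))/\pi=1/\Gamma(-\gamma)$, we obtain
\[
\frac1{\Gamma(-\gamma)}\int_s^\infty(\Phi(z)-\Phi(s))^{-\gamma-1}\,
\cT v(\Phi(z))\,\Phi'(z)\,dz=(I^{-\gamma}\cT v)(\Phi(s)).
\]
For $\gamma>0$, differentiate the formula for $\gamma-1$ with respect
to $\Phi(s)$. \eproof

\section{Uniqueness for FPK equations without drift}\label{Sec3}

We begin with a case in which ellipticity is not needed.

\begin{theorem}\label{thnodrift}
In setting {\rm(M)}, let $b$ and $\sigma$ be smooth with bounded
derivatives of all orders. Suppose that $b=0$ or $H=1/2$. Then
\eqref{fpk} has exactly one mild solution.
\end{theorem}

We prepare the proof with two lemmas, which are valid in both settings
and for all coefficients. Let $w=\cT v$, where $v$ is the difference
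of two mild solutions. For some $\lambda_0\ge1$,
\begin{equation}\label{hom}
\lambda w(\lambda)=\sB w(\lambda)+H\sA D^\gamma w(\lambda),\qquad
\|w(\lambda)\|\le C/\lambda,\qquad\lambda\ge\lambda_0 .
\end{equation}
Uniqueness amounts to showing that $w$ vanishes for large $\lambda$.

Since $0<H<1$, we can fix $\theta\in(\pi/2,\pi)$ with
\begin{equation}\label{theta}
2H\theta<\pi,\qquad|\gamma|\theta<\pi/2 .
\end{equation}
Let $\Sigma=\{\tau\ne0:|\arg\tau|<\theta\}$. For a complex Banach
space $Y$, let $\cO(Y)$ consist of the holomorphic $h:\Sigma\to Y$
such that
\begin{equation}\label{classO}
\|h(\tau)\|\le C(|\tau|^{-\varepsilon}+|\tau|^{\varepsilon-1})
\quad\text{for some }\varepsilon\in(0,1).
\end{equation}
Fix $\theta'\in(\pi/2,\theta)$, and let $\Lambda$ be the pair of rays
$\arg\tau=\pm\theta'$, oriented upwards. For $h\in\cO(Y)$ put
\[
\check h(p)=\frac1{2\pi i}\int_\Lambda e^{p\tau}h(\tau)\,d\tau,\qquad p>0 .
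\]
Note that $|e^{p\tau}|=e^{-cp|\tau|}$ on $\Lambda$. By Fubini's theorem
and Cauchy's formula, $h$ is the Laplace transform of $\check h$.

Let $\langle\cdot,\cdot\rangle$ be a bounded bilinear map from
$X\times Y$ to a Banach space. For fixed $\lambda\ge\lambda_0$ define
\[
\ell(h)=\int_0^\infty\langle w(\lambda+p),\check h(p)\rangle\,dp .
\]
If $v$ were subordinated to a function $u$, this would be
$\int_0^\infty e^{-\lambda\tau}\langle u(\tau),h(\tau)\rangle\,d\tau$.
The functional $\ell$ is our substitute for the missing $u$.

\begin{lemma}\label{lempair}
The integral defining $\ell$ converges absolutely, and the following
hold.
\begin{enumerate}
\item[(a)] If $h_j\to h$ pointwise, and the $h_j$ satisfy
\eqref{classO} with the same $C$ and $\varepsilon$, then
$\ell(h_j)\to\ell(h)$ in norm.
\item[(b)] If $\Psi,\Psi'\in\cO(Y)$, then
$\int_0^\infty(\lambda+p)\langle w(\lambda+p),\check\Psi(p)\rangle\,dp
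=\ell(\lambda\Psi-\Psi')$.
\item[(c)] If $\Psi\in\cO(Y)$ and $\|\Psi(\tau)\|\le C(1+|\tau|)^{-2}$,
then
\[
\lim_{R\to\infty}\int_0^R\langle D^\gamma w(\lambda+p),\check\Psi(p)\rangle\,dp
=\ell(\tau^\gamma\Psi).
\]
\item[(d)] If $f\in Y$ and $\ell((\tau+y)^{-4}f)=0$ for all $y>0$,
then $\langle w,f\rangle=0$ on $[\lambda,\infty)$.
\end{enumerate}
\end{lemma}

\textit{Proof.} Integrating $e^{-cp|\tau|}/(1+p)$ in $p$ gives
\begin{equation}\label{ellbound}
\int_0^\infty\|w(\lambda+p)\|\,\|\check h(p)\|\,dp\le
C\int_\Lambda\frac{\log(2+1/|\tau|)}{1+|\tau|}\,\|h(\tau)\|\,|d\tau| .
\end{equation}
This proves absolute convergence and (a). Part (b) holds because
$p\check\Psi(p)$ has Laplace transform $-\Psi'$.

For (c), let $g$ be holomorphic in $\Sigma$ with
$\|g(\tau)\|\le C/(1+|\tau|)$. Then
$\|\check g(p)\|\le C_\varepsilon p^{\varepsilon-1}$ for every
$\varepsilon\in(0,1)$. For $0<\kappa<1$ we also have
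$I^\kappa\|w\|(\lambda+p)\le C(1+p)^{\kappa-1}$. Fubini's theorem
therefore applies and gives
\begin{equation}\label{fub}
\int_0^\infty\langle I^\kappa w(\lambda+p),\check g(p)\rangle\,dp=\ell(\tau^{-\kappa}g),
\end{equation}
since the convolution of $\check g$ with $p^{\kappa-1}/\Gamma(\kappa)$
has transform $\tau^{-\kappa}g$. With $g=\Psi$ this is (c) for
$\gamma<0$, and the case $\gamma=0$ is trivial. For $\gamma>0$,
integrate by parts. The boundary terms vanish, because
$\check\Psi(0+)=0$ by Cauchy's theorem, $\check\Psi$ is bounded, and
$I^{1-\gamma}w\to0$ at infinity. The derivative of $\check\Psi$ is
$\check g$ with $g=\tau\Psi$, so \eqref{fub} with $\kappa=1-\gamma$
gives (c).

The hypothesis of (d) says that the Laplace transform of
$p^3\langle w(\lambda+p),f\rangle$ is zero. \eproof

\vspace{3mm}

Put
\[
\delta=\max(-\gamma,0),\qquad m(t)=t^{-\delta}(1+t)^{-3}.
\]
Let $\cH(Y)\subset\cO(Y)$ be the Banach space of holomorphic functions
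with finite norm $\|h\|_\cH=\sup_\Sigma\|h(\tau)\|/m(|\tau|)$. By
\eqref{ellbound}, $\ell$ is bounded on $\cH(Y)$.

In the rest of this section $Y=\C$ and $\langle z,f\rangle=fz$, so
that $\ell$ takes values in $X$. For $\tau\in\Sigma$ and $\rho\ge0$
let
\[
\zeta=\zeta(\tau,\rho)=(\tau^{2H}+2\rho)^{1/(2H)} .
\]
By \eqref{theta}, $\zeta\in\Sigma$, and since
$\partial_\rho\zeta=\zeta^{-\gamma}/H$,
\begin{equation}\label{zeta}
c(|\tau|+\rho^{1/(2H)})\le|\zeta|\le C(|\tau|+\rho^{1/(2H)}),\qquad
\Re\partial_\rho\zeta\ge c|\zeta|^{-\gamma}.
\end{equation}
The next lemma produces from $w$ a solution of an autonomous equation
in the real variable $\rho$.

\begin{lemma}\label{lemflow}
For $h\in\cH(\C)$ and $\rho>0$ put
\[
\Psi_\rho(\tau)=H^{-1}e^{-\lambda(\zeta-\tau)}\zeta^{-\gamma}h(\zeta),\qquad
U(\rho)=\ell(H\tau^\gamma\Psi_\rho),\qquad V(\rho)=\ell(\Psi_\rho).
\]
Then $U$ and $V$ are norm continuous on $(0,\infty)$, $U(0+)=\ell(h)$,
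$U(\rho)\to0$ as $\rho\to\infty$, and
\begin{equation}\label{real}
U(\rho_1)-U(\rho_2)=\int_{\rho_1}^{\rho_2}\big(\sA U(\rho)+\sB V(\rho)\big)\,d\rho,
\qquad0<\rho_1<\rho_2 .
\end{equation}
\end{lemma}

\textit{Proof.} Write $h_\rho=H\tau^\gamma\Psi_\rho$. By \eqref{zeta},
$\Re\zeta\ge\Re\tau$, and so
\[
|\Psi_\rho(\tau)|\le C|\zeta|^{-\gamma-\delta}(1+|\zeta|)^{-3},\qquad
|h_\rho(\tau)|\le C|\tau|^{-\delta}(1+|\zeta|)^{-3}\le Cm(|\tau|).
\]
Here we used $\gamma+\delta\ge0$. Pointwise, $h_\rho\to h$ as
$\rho\to0$ and $h_\rho\to0$ as $\rho\to\infty$. The assertions on
continuity and limits follow from Lemma \ref{lempair}(a).

The function $e^{-\lambda\tau}\Psi_\rho(\tau)$ depends only on
$\tau^{2H}+2\rho$. Hence
$\Psi_\rho'-\lambda\Psi_\rho=\partial_\rho h_\rho$. The function
$\Psi=\int_{\rho_1}^{\rho_2}\Psi_\rho\,d\rho$ therefore satisfies
\[
\lambda\Psi-\Psi'=h_{\rho_1}-h_{\rho_2},\qquad|\Psi(\tau)|\le C(1+|\tau|)^{-3}.
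\]
Multiply \eqref{hom} at the point $\lambda+p$ by $\check\Psi(p)$ and
integrate in $p$. Parts (b) and (c) of Lemma \ref{lempair} give
$\ell(\lambda\Psi-\Psi')=\sB\ell(\Psi)+H\sA\ell(\tau^\gamma\Psi)$,
which is \eqref{real}. \eproof

\vspace{3mm}

\textit{Proof of Theorem \ref{thnodrift}.} Existence follows from
Theorem \ref{thexist} and Remark \ref{remu}. Suppose $b=0$, and let
$T(\rho)$ be the Markov semigroup of the diffusion generated by $A$.
For $f\in C_c^\infty$, the function $T(\rho)f$ solves
$\partial_\rho T(\rho)f=AT(\rho)f$ classically, and its first two
derivatives in $x$ are bounded on bounded intervals of $\rho$. It is
thus an admissible test function in \eqref{real}, and we obtain
\[
\int f\,dU(\rho_1)=\int T(\rho_2-\rho_1)f\,dU(\rho_2).
\]
Hence $\|U(\rho_1)\|\le\|U(\rho_2)\|$. Letting $\rho_1\to0$ and
$\rho_2\to\infty$ gives $\ell(h)=0$ for all $h\in\cH(\C)$. By Lemma
\ref{lempair}(d), $w=0$ on $[\lambda,\infty)$.

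If $H=1/2$, then $V=2U$, and the same argument applies with $A+2B$ in
place of $A$. \eproof

\section{Uniqueness for uniformly elliptic FPK equations}\label{Sec4}

The following converse of Theorem \ref{thexist} requires nothing of
the coefficients beyond the standing assumptions of \cite{HKU}.

\begin{theorem}\label{thmain}
Let $H\in(0,1)$, and let $S$ be any strictly increasing subordinator.
Let $b$ and $\sigma$ be bounded and Lipschitz, and assume \eqref{ell}.
Then in each of the settings {\rm(F)} and {\rm(M)}, and for every
$\varphi\in X$, problem \eqref{fpk} has exactly one mild solution in
$\cV$. It is the solution $v(t)=\E\,u(E_t)$ of Theorem \ref{thexist}.
\end{theorem}

The two ranges of $H$ are handled by separate lemmas. For $H>1/2$ the
drift is treated as a perturbation of the diffusion. For $H\le1/2$ the
diffusion does not dominate at large $\tau$, and we follow the flow of
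the drift instead. Let $w$ satisfy \eqref{hom}. Write $|z|_*=\|z\|$ in
setting (M) and $|z|_*=\|\nabla z\|_\infty$ in setting (F).

\begin{lemma}\label{lemlarge}
If $H>1/2$ and \eqref{ell} holds, then $|w(\lambda)|_*=0$ for large
$\lambda$.
\end{lemma}

\textit{Proof.} Let $T(\rho)$ be the Markov semigroup generated by
$A$. We use two standard estimates for classical solutions of
$\partial_\rho f=Af$ in a cylinder
$Q_R=(\rho-R^2,\rho]\times\{x':|x'-x|<R\}$. The interior Schauder
estimate \cite[Chapter 3]{Friedman} gives
\[
|\nabla f(\rho,x)|\le CR^{-1}\sup_{Q_R}|f|,\qquad R\le1 .
\]
The Krylov-Safonov estimate \cite{KS} gives an $\eta>0$ such that
\[
\operatorname{osc}_{Q_1}f\le CR^{-2\eta}\sup_{Q_R}|f|,\qquad R\ge1 .
\]
Applying the first estimate to $f-f(\rho,x)$ when $\rho\ge1$, we
obtain
\begin{equation}\label{grad}
\|\nabla T(\rho)f\|_\infty\le Ck(\rho)\|f\|_\infty,\qquad
k(\rho)=\begin{cases}\rho^{-1/2},&\rho\le1,\\ \rho^{-\eta},&\rho>1.\end{cases}
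\end{equation}
Let $\mathsf T=T$ in (F) and $\mathsf T=T^*$ in (M). In (M),
$\mathsf T(\rho)\sB$ means the adjoint of $BT(\rho)$. In both settings
\eqref{grad} gives
\[
|\mathsf T(\rho)\sB z|_*\le Ck(\rho)|z|_* .
\]

Take $\ell,\Psi_\rho,U,V$ as in Lemma \ref{lemflow}. Equation
\eqref{real} implies Duhamel's formula
\begin{equation}\label{duh}
U(\rho_1)=\mathsf T(\rho_2-\rho_1)U(\rho_2)
+\int_{\rho_1}^{\rho_2}\mathsf T(\rho-\rho_1)\sB V(\rho)\,d\rho .
\end{equation}
In (M) this follows by testing with $T(\rho-\rho_1)f$,
$f\in C_c^\infty$, whose first two derivatives are bounded by the
Schauder estimates. In (F), mollify \eqref{real} in $x$ and apply the
formula to the resulting smooth function. As $a$ is Lipschitz and
$\nabla U$ is bounded, Friedrichs' commutator lemma shows that the
error is bounded and tends to zero in $L^1_{\rm loc}$. Since $T(\rho)$
has a transition density, the error does not contribute in the limit.

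We now estimate $\Psi_\rho$, with constants independent of $\lambda$.
Since $\gamma>0$, \eqref{zeta} gives
\[
\Re(\zeta-\tau)\ge c\rho|\zeta|^{-\gamma},\qquad
|\zeta|^{-\gamma}\le C\rho^{-\gamma/(2H)},\qquad m(|\zeta|)\le Cm(|\tau|).
\]
Using $ye^{-c\lambda\rho y}\le C/(\lambda\rho)$ with
$y=|\zeta|^{-\gamma}$, we get
\[
\|\Psi_\rho\|_\cH\le C\|h\|_\cH\,n_\lambda(\rho),\qquad
n_\lambda(\rho)=\min\{\rho^{-\gamma/(2H)},(\lambda\rho)^{-1}\}.
\]

Let $N_\lambda=\sup\{|\ell(h)|_*:\|h\|_\cH\le1\}$, which is finite. In
\eqref{duh}, let $\rho_2\to\infty$ and then $\rho_1\to0$. The first
term on the right tends to zero in the seminorm $|\cdot|_*$, because
$U(\rho_2)\to0$. As $n_\lambda$ is decreasing,
\[
N_\lambda\le CN_\lambda\int_0^\infty k(\rho)n_\lambda(\rho)\,d\rho .
\]
The integral converges at zero because $1/2+\gamma/(2H)<1$ for $H<1$,
and at infinity because $\eta>0$. By dominated convergence it tends to
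zero as $\lambda\to\infty$. Hence $N_\lambda=0$ for large $\lambda$,
and the argument of Lemma \ref{lempair}(d), applied to $w$ in (M) and
to $\nabla w$ in (F), completes the proof. \eproof

\vspace{3mm}

In the next proof we use a parametrix transported by the flow of the
drift, as in \cite{KMM,DM}, and deduce uniqueness from a single
parametrix step, as in \cite{BP}. Here the diffusion time is complex,
and the estimates must be uniform over $\Sigma$.

\begin{lemma}\label{lemsmall}
If $H\le1/2$ and \eqref{ell} holds, then $|w(\lambda)|_*=0$ for large
$\lambda$.
\end{lemma}

\textit{Proof. Step 1: the dual equation.} In (M), let $Y=C_0(\R^n)$
and $\langle z,f\rangle=\int f\,dz$, and let $Y_2$ be the space of
functions whose derivatives up to order two belong to $Y$. In (F), let
$Y=L^1(\R^n;\C^n)$, $\langle z,f\rangle=\int\nabla z\cdot f\,dx$ and
$Y_2=W^{2,1}(\R^n;\C^n)$. We claim that for $f\in Y_2$ and
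$\lambda\ge\lambda_0$,
\begin{equation}\label{dual}
\lambda\langle w(\lambda),f\rangle=\langle w(\lambda),\mathcal Bf\rangle
+H\langle D^\gamma w(\lambda),\mathcal Af\rangle ,
\end{equation}
where, summing over repeated indices,
\[
\mathcal Bf=\hat b_j\partial_jf+Mf,\qquad
\mathcal Af=a_{jk}\partial_j\partial_kf+N_j\partial_jf .
\]
In (M) this is \eqref{hom}, with $\hat b=b$ and $M=N_j=0$. In (F) it
holds with $\hat b=-b$ and bounded measurable matrices $M,N_j$. To see
this, differentiate \eqref{hom} and use the following identities, in
which $z\in W^{1,\infty}$ and $z_l=\partial_lz$:
\begin{align*}
\partial_l(Bz)&=\partial_k(b_kz_l)+(\partial_lb_k)z_k-(\partial_kb_k)z_l,\\
\partial_l(Az)&=\partial_j\partial_k(a_{jk}z_l)
+\partial_j\big[(\partial_la_{jk})z_k-(\partial_ka_{jk})z_l\big]
-\partial_l\big[(\partial_ja_{jk})z_k\big].
\end{align*}
In both settings, \eqref{dual} extends from smooth compactly supported
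$f$ to $Y_2$ by density.

Now let $\Psi:\Sigma\to Y_2$ be holomorphic, with
$\|\Psi(\tau)\|_{Y_2}\le C(1+|\tau|)^{-2}$ and $\Psi'\in\cO(Y)$. Use
\eqref{dual} at the point $\lambda+p$ with $f=\check\Psi(p)$, and
integrate in $p$. Lemma \ref{lempair} gives
\begin{equation}\label{test}
\ell(\lambda\Psi-\Psi'-\mathcal B\Psi-H\tau^\gamma\mathcal A\Psi)=0 .
\end{equation}

\textit{Step 2: the parametrix.} Here $\delta=-\gamma=1-2H$. For
$\tau\in\Sigma$ and $\rho>0$, write $t=|\tau|$ and
\[
q=q(\tau,\rho)=H\int_0^\rho(\tau+\rho')^{-\delta}\,d\rho' .
\]
The integrand has argument at most $\delta\theta<\pi/2$ in absolute
value, and $|\tau+\rho'|$ is comparable to $t+\rho'$. Therefore
\begin{equation}\label{q}
|\arg q|\le\delta\theta,\qquad c\rho(t+\rho)^{-\delta}\le|q|\le C\rho^{2H},\qquad
(\partial_\rho-\partial_\tau)q=H\tau^\gamma .
\end{equation}
Let $y_\rho$ solve $\partial_\rho y_\rho=-\hat b(y_\rho)$, $y_0=y$.
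Then $|y_\rho-y|\le C\rho$. The map $y\mapsto y_\rho$ is bi-Lipschitz,
with Jacobian between $e^{-L\rho}$ and $e^{L\rho}$ for some constant
$L$. With $\xi=x-y_\rho$, define
\[
Z(\tau,\rho;x,y)=\frac{1}{(4\pi q)^{n/2}\sqrt{\det a(y)}}
\exp\Big(-\frac{a(y)^{-1}\xi\cdot\xi}{4q}\Big).
\]
By \eqref{q}, with spatial derivatives taken in $x$,
\begin{gather}
(\partial_\rho-\partial_\tau)Z=H\tau^\gamma a_{jk}(y)\partial_j\partial_kZ
+\hat b_j(y_\rho)\partial_jZ,\notag\\
|\xi|^i|\nabla^jZ|\le C|q|^{(i-j)/2}\bar Z\quad(0\le i,j\le2),\qquad
\bar Z=|q|^{-n/2}e^{-c|\xi|^2/|q|}.\label{gauss}
\end{gather}
The integrals of $\bar Z$ in $x$ and in $y$ are at most $Ce^{L\rho}$.
So $\bar Z$ is the kernel of an operator of norm at most $Ce^{L\rho}$,
both on $L^1$ and in the supremum norm.

Let $P(\tau,\rho)$ be the operator on $Y$ with kernel $Z$. The Gaussian
with covariance $2qa(y)$ has total integral one, also for complex $q$,
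and $a$ is uniformly continuous. Hence the substitution
$y\mapsto y_\rho$ and \eqref{gauss} show that, for fixed $\tau$,
$P(\tau,\rho)f\to f$ in $Y$ as $\rho\to0$.

The operator
$K=(\mathcal B+H\tau^\gamma\mathcal A)P-(\partial_\rho-\partial_\tau)P$
has kernel
\[
(\hat b_j(x)-\hat b_j(y_\rho))\partial_jZ+MZ
+H\tau^\gamma\big[(a_{jk}(x)-a_{jk}(y))\partial_j\partial_kZ+N_j\partial_jZ\big].
\]
We have $|\hat b(x)-\hat b(y_\rho)|\le C|\xi|$ and
$|a(x)-a(y)|\le C(|\xi|+\rho)$. Thus \eqref{gauss} and \eqref{q} give
\begin{align*}
\|K(\tau,\rho)\|&\le Ce^{L\rho}\big[1+t^{-\delta}(|q|^{-1/2}+\rho|q|^{-1})\big]\\
&\le Ce^{L\rho}\big[1+t^{-\delta}\rho^{-1/2}(t+\rho)^{\delta/2}+t^{-\delta}(t+\rho)^{\delta}\big].
\end{align*}
For $h\in\cH(Y)$ we have
$\|h(\tau+\rho)\|\le C\|h\|_\cH(t+\rho)^{-\delta}(1+t)^{-3}$. Since
$(1+\delta)/2=1-H$, it follows that
\begin{equation}\label{Kbound}
\|K(\tau,\rho)h(\tau+\rho)\|\le Ce^{L\rho}(1+\rho^{H-1})\,m(t)\,\|h\|_\cH .
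\end{equation}
Define
\[
\mathcal Rh(\tau)=\int_0^\infty e^{-\lambda\rho}K(\tau,\rho)h(\tau+\rho)\,d\rho .
\]
The kernels are holomorphic in $\tau$. By \eqref{Kbound}, for
$\lambda>L$ the operator $\mathcal R$ acts on $\cH(Y)$ with norm at
most $C[(\lambda-L)^{-1}+(\lambda-L)^{-H}]$, where $C$ does not depend
on $\lambda$. Fix $\lambda$ so large that $\|\mathcal R\|<1$.

\textit{Step 3: conclusion.} For $h\in\cH(Y)$ and $\varepsilon>0$ let
\[
\Psi(\tau)=\int_\varepsilon^\infty e^{-\lambda\rho}P(\tau,\rho)h(\tau+\rho)\,d\rho .
\]
By \eqref{gauss} and \eqref{q},
$\|P(\tau,\rho)\|_{Y\to Y_2}\le Ce^{L\rho}(1+\rho^{-1}(t+\rho)^\delta)$.
Hence $\Psi$ is holomorphic with values in $Y_2$, and
$\|\Psi(\tau)\|_{Y_2}\le C_\varepsilon(1+t)^{-3}$. The operator
$\partial_\rho-\partial_\tau$ annihilates $h(\tau+\rho)$, so an
integration by parts in $\rho$ gives
\[
\lambda\Psi-\Psi'-\mathcal B\Psi-H\tau^\gamma\mathcal A\Psi
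=e^{-\lambda\varepsilon}P(\tau,\varepsilon)h(\tau+\varepsilon)
-\int_\varepsilon^\infty e^{-\lambda\rho}K(\tau,\rho)h(\tau+\rho)\,d\rho .
\]
The right side is bounded by $Cm(t)$ uniformly in $\varepsilon$. In
particular $\Psi'\in\cO(Y)$, and \eqref{test} applies. As
$\varepsilon\to0$, the right side tends pointwise to $h-\mathcal Rh$.
By Lemma \ref{lempair}(a), $\ell(h-\mathcal Rh)=0$. Since
$I-\mathcal R$ maps $\cH(Y)$ onto itself, $\ell$ vanishes on $\cH(Y)$.
Lemma \ref{lempair}(d) completes the proof. \eproof

\vspace{3mm}

\textit{Proof of Theorem \ref{thmain}.} Existence follows from Theorem
\ref{thexist} and Remark \ref{remu}. Let $v$ be the difference of two
mild solutions and $w=\cT v$. By Lemmas \ref{lemlarge} and
\ref{lemsmall}, $|w(\lambda)|_*=0$ for large $\lambda$. In (M) this
says that $w=0$ there. In (F) it says that $w$ is constant in $x$, so
the right side of the equation in \eqref{hom} vanishes and again
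$w=0$. Since $\cT$ is one-to-one, $v=0$. \eproof

\section{Non-uniqueness for degenerate FPK equations}\label{Sec5}

Theorem \ref{thexist} does not use ellipticity, and for $H=1/2$
Theorem \ref{thnodrift} gives uniqueness without it. One might
therefore expect that \eqref{ell} can be dropped from Theorem
\ref{thmain}, at least for smooth coefficients and probability
solutions. This is false for every other value of $H$.

\begin{theorem}\label{thcounter}
Let $H\ne1/2$ and $\beta\in(0,1)$. Let $\Phi(s)=s^\beta$, or more
generally $\Phi=\Phi_1^\beta$, where $\Phi_1$ is the Laplace exponent
of a strictly increasing subordinator. In each setting there are
smooth coefficients $b,\sigma$ on $\R^3$, bounded together with all
their derivatives, such that the following holds.
\begin{enumerate}
\item[{\rm(F)}] Problem \eqref{fpk} with $\varphi=0$ has a non-zero
bounded solution.
\item[{\rm(M)}] For some probability measure $\varphi$, problem
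\eqref{fpk} has infinitely many solutions $v$ such that $v(t)$ is a
probability measure for every $t$.
\end{enumerate}
\end{theorem}

The additional solutions are obtained by subordination along a contour
in the complex $\tau$-plane. For this we need to continue the density
$f_t(\tau)$ of the inverse $\beta$-stable subordinator to complex
$\tau$.

\begin{lemma}\label{lemdens}
There is $\tau_0\ge3$ such that each $f_t$ extends holomorphically to
a neighborhood of $\Pi=\{\Re\tau\ge\tau_0,\ |\Im\tau|\le5\pi\}$, and
for $\tau\in\Pi$:
\begin{enumerate}
\item[(a)] $|f_t(\tau)|\le Cf_t(\tau')$ for all $t>0$ and
$\tau'\in[\Re\tau-2,\Re\tau-1]$;
\item[(b)] $\int_0^\infty e^{-st}f_t(\tau)\,dt=s^{\beta-1}e^{-\tau s^\beta}$
for $s>0$.
\end{enumerate}
\end{lemma}

\textit{Proof.} Let $k=1/(1-\beta)$. By Kanter's representation of the
positive stable law \cite{Kanter}, $E_1^k$ is distributed as a
standard exponential variable divided by an independent positive
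variable $\Theta$. By scaling, with $\Theta_t=t^{-\beta k}\Theta$,
\[
f_t(\tau)=k\tau^{k-1}\,\E\big[\Theta_te^{-\Theta_t\tau^k}\big].
\]
This is holomorphic for $|\arg\tau|<\pi/(2k)$. For $|\Im\tau|\le5\pi$
we have $\Re\tau^k=(\Re\tau)^k(1+O((\Re\tau)^{-2}))$. So for large
$\tau_0$ the set $\Pi$ lies in this sector, and
$\Re\tau^k\ge(\Re\tau-1)^k$ on $\Pi$. It follows that
$|f_t(\tau)|\le(|\tau|/\tau')^{k-1}f_t(\tau')$, which gives (a). Part
(b) holds for real $\tau$ by \eqref{lapE}, and extends to $\Pi$ by
analytic continuation, using (a). \eproof

\vspace{3mm}

\textit{Proof of Theorem \ref{thcounter}.} Until the last step,
$\Phi(s)=s^\beta$.

\textit{Step 1: the coefficients.} Write $x_1+ix_2=e^{r+i\omega}$, and
let $\Omega\subset\R^3$ be the cylindrical shell $|r|<\pi/2$. Put
$\varsigma=1$ in (F) and $\varsigma=-1$ in (M). On $\overline\Omega$
define
\[
\sigma=\cos r\,(-x_2,x_1,0)^T,\qquad
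B=\varsigma\,(\partial_{x_3}-\sin r\cos r\,\partial_r).
\]
Extend $b$ and $\sigma$ to $\R^3$ using a smooth cutoff in $r$. On
$\Omega$ we have $A=\cos^2r\,(\partial_\omega^2+\partial_r)$. In the
coordinates $\xi=x_3$, $y=\varsigma e^{x_3}\tan r$ and $\omega$, the
pair $(\xi,y)$ ranges over $\R^2$, and
\[
B=\varsigma\,\partial_\xi,\qquad
A=\varsigma e^\xi\partial_y+\cos^2r\,\partial_\omega^2 .
\]
We identify a function $u(\xi,y)$ with the corresponding function on
$\Omega$ in (F), and with the measure $u\,d\xi\,dy\,d\omega/(2\pi)$ on
$\Omega$ in (M). Both are extended by zero. Then, in both settings,
the equation in \eqref{parent} takes the form
\begin{equation}\label{transport}
\partial_\tau u=\partial_\xi u+H\tau^\gamma e^\xi\partial_yu .
\end{equation}
In (M) this follows by integration by parts. There are no boundary
terms, since the functions used below and their first derivatives are
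$O(y^{-2})$ as $|y|\to\infty$, locally uniformly in $\xi$. The
extension by zero in (F) is justified in Step 5.

Let
\[
g(\tau)=H\int_0^\infty e^{-\rho}(\tau+\rho)^\gamma\,d\rho,\qquad\Re\tau\ge0 .
\]
Then $g'=g-H\tau^\gamma$. Consequently every function of the form
$F(\xi+\tau)\chi(y-e^\xi g(\tau))$ solves \eqref{transport}. Moreover,
$g'$ is bounded for $\Re\tau\ge1$, and $\Im g(\tau)$ has the sign of
$\gamma\Im\tau$.

\textit{Step 2: a solution on a contour.} Put
$\vartheta=-3\pi\operatorname{sgn}\gamma$. Let $\cC\subset\Pi$ be the
boundary of the half-strip
$\{\Re\tau>\tau_0,\ |\Im\tau-\vartheta|<2\pi\}$, oriented clockwise.
It consists of a vertical segment and two horizontal rays. Since
$\gamma\ne0$, we have $\Im g<0$ on $\cC$. For $\tau\in\cC$ define
\[
u(\tau)=F(\xi+\tau)\chi(z),\qquad z=y-e^\xi g(\tau),
\]
where
\[
F(\zeta)=\exp\big(\zeta+e^{(\zeta-i\vartheta)/2}\big),\qquad
\chi(z)=\frac{e^{iz}}{(z+i)^2}.
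\]
Here $\Im z>0$, so $|\chi(z)|+|\chi'(z)|\le Ce^{-\Im z}/(1+|z|^2)$.
Closing the contour in the upper half-plane shows that
\begin{equation}\label{mass}
\int_\R u(\tau)\,dy=0 .
\end{equation}

Write $\eta=\xi+\Re\tau$. On the rays,
$|F(\xi+\tau)|=\exp(\eta-e^{\eta/2})$. On the segment,
$|F(\xi+\tau)|\le\exp(\eta+e^{\eta/2})$ and $\Im z\ge ce^\eta$. In
both cases,
\begin{equation}\label{key}
|F(\xi+\tau)|\,e^{-\Im z}(1+e^{2\xi})\le Ce^{-|\eta|}.
\end{equation}
In particular, $u(\tau)$ is bounded both in $L^\infty$ and in
$L^1(d\xi\,dy)$, uniformly in $\tau\in\cC$.

\textit{Step 3: a non-zero solution with zero initial value.} Put
\[
v^\circ(t)=\int_\cC f_t(\tau)u(\tau)\,d\tau .
\]
By Lemma \ref{lemdens}(a), $v^\circ$ is bounded in $L^\infty$ and in
$L^1(d\xi\,dy)$, uniformly in $t$. By Lemma \ref{lemdens}(b), the
function $w^\circ=\cT v^\circ$ is
\[
w^\circ(\lambda)=\int_\cC e^{-\lambda\tau}u(\tau)\,d\tau,\qquad\lambda>0 .
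\]
By \eqref{eigen},
$D^\gamma w^\circ=\int_\cC e^{-\lambda\tau}\tau^\gamma u(\tau)\,d\tau$.
Hence $G_\gamma v^\circ=\int_\cC f_t(\tau)\tau^\gamma u(\tau)\,d\tau$.
Multiply \eqref{transport} by $e^{-\lambda\tau}$ and integrate along
$\cC$. Both ends of $\cC$ are at infinity, so no boundary term
appears, and $w^\circ$ satisfies \eqref{mild} with $\varphi=0$.

To see that $v^\circ\ne0$, take $\lambda=3/4$ and substitute
$\zeta=\xi+\tau$:
\[
e^{-3\xi/4}w^\circ(3/4)=\int_{\cC+\xi}
\exp\big(\zeta/4+e^{(\zeta-i\vartheta)/2}\big)\,
\chi\big(y-e^\xi g(\zeta-\xi)\big)\,d\zeta .
\]
Let $\xi\to-\infty$. Since $|\chi|\le1$, the contribution of the
segment tends to zero. On the rays, $e^\xi g(\zeta-\xi)\to0$ for fixed
$\zeta$, and dominated convergence gives the limit
\[
\chi(y)\big(e^{i(\vartheta+2\pi)/4}-e^{i(\vartheta-2\pi)/4}\big)
\int_\R\exp\big(\eta/4-e^{\eta/2}\big)\,d\eta\ne0 .
\]
The equation has real coefficients. So one of $\Re v^\circ$ and
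$\Im v^\circ$ is a non-zero real function satisfying \eqref{mild} with
$\varphi=0$. Call it $v^1$.

\textit{Step 4: setting {\rm(M)}.} For real $\tau'\ge0$, let
\[
u_+(\tau')=\frac{1}{\pi^2\cosh(\xi+\tau')\,\big(1+(y-e^\xi g(\tau'))^2\big)} .
\]
This is a probability density in $(\xi,y)$, and it solves
\eqref{transport}. By Theorem \ref{thexist}, $v_+(t)=\E\,u_+(E_t)$ is
a solution of \eqref{fpk} with $\varphi=u_+(0)$.

Let $\tau\in\cC$ and $\tau'\in[\Re\tau-2,\Re\tau-1]$. Then
$|g(\tau)-g(\tau')|\le C$, and so
\[
1+(y-e^\xi g(\tau'))^2\le C(1+e^{2\xi})(1+|z|^2).
\]
Together with \eqref{key}, this gives $|u(\tau)|\le Cu_+(\tau')$. Using
Lemma \ref{lemdens}(a), we obtain for all $t>0$
\[
|v^\circ(t)|\le C\int_\cC\int_{\Re\tau-2}^{\Re\tau-1}
f_t(\tau')u_+(\tau')\,d\tau'\,|d\tau|\le Cv_+(t).
\]
By \eqref{mass}, $v^1(t)$ has total mass zero. Hence, for all small
real $\varepsilon$, the functions $v_++\varepsilon v^1$ are distinct
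probability solutions with the same initial value.

\textit{Step 5: setting {\rm(F)}.} It remains to check that
$v^\circ\in\cV$ and that the equation holds across $\partial\Omega$.
In the variables $(r,x_3)$ we have $z=e^\xi(\tan r-g(\tau))$, and
\[
\partial_{x_3}u=F'\chi+Fz\chi',\qquad
\partial_ru=(1+\tan^2r)\,e^\xi F\chi' .
\]
Note that $|F'|\le(1+e^{\eta/2})|F|$ and
$1+\tan^2r\le C(1+|g|^2)(1+e^{-2\xi})(1+|z|^2)$. Thus \eqref{key}
gives
\[
|\partial_{x_3}u|\le C,\qquad
|\partial_ru|\le C(1+|g|^2)e^{-\xi-|\eta|}\le Ce^{2\Re\tau}.
\]
Also $u\to0$ as $r\to\pm\pi/2$. So the extension of $u(\tau)$ by zero
lies in $W^{1,\infty}(\R^3)$, with norm at most $Ce^{2\Re\tau}$. As it
does not depend on $\omega$, we have $a\nabla u=0$. Therefore $Au$ is
the bounded function $-(\partial_ja_{jk})\partial_ku$, with no
singular part on $\partial\Omega$, and \eqref{transport} is indeed the
equation in \eqref{parent}. Finally, by Lemma \ref{lemdens}(a) and
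\eqref{lapE},
\[
\int_0^\infty e^{-st}\|v^\circ(t)\|\,dt\le
Cs^{\beta-1}\int_\cC e^{-(\Re\tau-1)s^\beta+2\Re\tau}\,|d\tau|=O(1/s).
\]
So $v^1$ is the required solution.

\textit{Step 6: general $\Phi_1$.} Let $E^1$ be the inverse
subordinator corresponding to $\Phi_1$. Replace each solution $v$
found above by $\E\,v(E^1_t)$, and do the same with $G_\gamma v$. By
\eqref{lapE}, the new solution belongs to $\cV$. The transforms $\cT$
of the new functions, taken with respect to $\Phi_1^\beta$, equal
those of the old ones, taken with respect to $s^\beta$. So
\eqref{mild} still holds and distinct solutions remain distinct.
Boundedness, positivity and total mass are preserved. \eproof

\begin{remark}
\begin{em} \mbox{ }
\begin{enumerate}
\item Theorem \ref{thcounter} covers every mixture
$\Phi(s)=\int s^{\beta'}d\mu(\beta')$ with $\mu$ concentrated on
$(0,\beta]$, $\beta<1$. Indeed, $\Phi^{1/\beta}$ maps the upper
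half-plane into itself, and so is a Bernstein function
\cite[Theorem 6.2]{SSV}. For these time-changes, Theorems
\ref{thnodrift} and \ref{thcounter} show that probability solutions
are unique for all dimensions and all smooth coefficients with bounded
derivatives if and only if $H=1/2$.
\item By Theorem \ref{thmain}, if $b$ and $\sigma$ are constant and
\eqref{ell} holds, then \eqref{fpk} characterizes the one-dimensional
distributions of $X_0+bE_t+\sigma B^H_{E_t}$, where $X_0$, $B^H$ and
$E$ are independent. In particular it characterizes those of the
time-changed fBM itself. For variable coefficients it characterizes
those of $Y_{E_t}$, with $Y$ as in \eqref{ito}.
\item The condition $H<1$ is used in the choice \eqref{theta}, and we
make no claim for $H=1$. In setting (F), uniqueness is proved only
among solutions that are Lipschitz in $x$. The equation studied in
\cite{AMP2} has a different coefficient in place of $H\tau^\gamma$,
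and is not covered by our theorems.
\end{enumerate}
\end{em}
\end{remark}

\end{document}
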